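\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\brq}{^{[q]}}
\newcommand{\my}{{\boldsymbol y}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Semicontinuity of the Frobenius splitting numbers]
{A short proof of the lower semicontinuity\\ of the Frobenius splitting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the normalized Frobenius splitting numbers are lower semicontinuous on every excellent ring of prime characteristic. One argument covers all four cases treated by Enescu and Yao.
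\end{abstract}
\maketitle

\section{Introduction and terminology}

All rings below are commutative, Noetherian and of prime characteristic $p$. We fix $e\ge 0$, put $q=p^e$, and write $\lambda$ for length.

When $R$ is a reduced F-finite local ring, its $e^{th}$ Frobenius splitting number is the largest rank of a free direct summand of $R^{1/q}$. These numbers detect F-purity, and their rate of growth is the F-signature of Huneke and Leuschke \cite{HL}. Yao \cite{Y} showed that, once normalized, they can be read from the injective hull of the residue field, so that they make sense for every local ring. We recall the definition in the form used in \cite{EY}.

Let $R^{(e)}$ denote $R$ viewed as an $R$-algebra through $r\mapsto r^q$. For an $R$-module $M$, put $F(M)=R^{(e)}\otimes_R M$, regarded as a module over $R^{(e)}=R$. For $m\in M$, write $m^q=1\otimes m$. The functor $F$ is right exact, preserves finite generation, and commutes with localization and direct limits. Also $F(M/IM)=F(M)/I\brq F(M)$, where $I\brq$ is generated by the $q^{th}$ powers of the elements of $I$.

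\begin{Def}
Let $Q\in\Spec(R)$, let $E$ be the injective hull of the residue field of $R_Q$, and let $u$ generate its socle. Let $\ell(Q)$ be the length of the $R_Q$-submodule of $F(E)$ generated by $u^q$. The \emph{$e^{th}$ normalized Frobenius splitting number} at $Q$ is
\[
s_e(Q)=\ell(Q)/q^{\height Q}.
\]
\end{Def}

\section{The theorem}

The function $s_e$ is \emph{lower semicontinuous} if $\{Q: s_e(Q)>r\}$ is open for every real $r$. Enescu and Yao proved this when $R$ is
\begin{enumerate}
\item[(a)] F-finite and locally equidimensional \cite[Corollary~2.5]{EY};
\item[(b)] an excellent, locally equidimensional homomorphic image of a regular ring \cite[Theorem~3.4]{EY};
\item[(c)] excellent and Gorenstein \cite[Theorem~4.2]{EY}; or
\item[(d)] essentially of finite type over an excellent semi-local ring $B$, with $R\otimes_B\widehat B$ locally equidimensional \cite[Theorem~5.1]{EY}.
\end{enumerate}
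They conjectured it for all excellent locally equidimensional rings. The rings in (a)--(d) are excellent (for (a), see \cite[Theorem~2.5]{K}), so the following statement contains the four cases and the conjecture.

\begin{Thm}\label{main}
Suppose that for every $P\in\Spec(R)$ there is $g\notin P$ such that $(R/P)_g$ is regular; this holds if $R$ is excellent. Then the sets $\{Q:s_e(Q)>r\}$ and $\{Q:s_e(Q)\ge r\}$ are open for every real $r$.
\end{Thm}

The conjecture is already known. Hochster and Yao \cite{HY} proved semicontinuity results of this kind by developing a generic form of local duality, and Lyu and Meng \cite{LM} extended their method to remove the remaining hypotheses. Our contribution is the proof. The arguments in \cite{EY} go case by case, and among them they use Kunz's dimension formula, a Fedder-type formula obtained by reduction to the F-finite case, and Yao's theorems on flat extensions. We need none of these, and no local duality, dualizing complexes or completions. We use only textbook facts on multiplicities, regular sequences and injective hulls \cite[\S\S14, 16, 18]{M}, together with \emph{Dickson's lemma}: any set of monomials in finitely many variables has a finite subset such that every member of the set is divisible by a member of the subset.

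Several ideas are borrowed. As in \cite{EY}, and in Shepherd-Barron's work on Hilbert--Kunz functions \cite{S}, the plan is to show that the function is constant on a dense open subset of each $V(P)$. Spreading out the injective hull of $R/P$ to a module filtered by copies of $R/P$ is an idea of \cite{HY}. Our construction of that module is an explicit special case of the lifting of dualizing complexes in \cite{L}. Standard monomials are used as in the theory of initial exponents \cite{BM} and in Gr\"obner basis proofs of generic freeness \cite{CS}. The step that seems to be new is the proof of Proposition~\ref{uniform}, where Dickson's lemma takes the place of duality.

We begin with the behavior under localization. The result is Yao's \cite[Proposition~5.2]{Y}; we prove it to keep the paper self-contained.

\begin{Prop}\label{localize}
If $P\subseteq Q$ are prime ideals of $R$, then $s_e(Q)\le s_e(P)$.
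\end{Prop}

\begin{proof}
We may assume that $R$ is local with maximal ideal $Q$. For a surjection $N\to N'$ of modules of finite length,
\[
\lambda(F(N))-\lambda(F(N'))\ \ge\ \ell(Q)\,\bigl(\lambda(N)-\lambda(N')\bigr). \tag{$*$}
\]
Indeed, it suffices to treat a simple kernel $Rv$. Then some map $N\to E$ sends $v$ to $u$, so the kernel $Rv^q$ of $F(N)\to F(N')$ maps onto $Ru^q$.

Let $w$ be the image of $1\in R/P$ in the injective hull $E(R/P)$. Choose a finitely generated submodule $M\ni w$ so large that $w^q$ has the same annihilator in $F(M)$ as in $F(E(R/P))$, and put $M'=M/Rw$. Both modules are killed by a power of $P$. After localizing at $P$, the lengths of $M$ and $M'$ differ by $1$, and those of $F(M)$ and $F(M')$ differ by $\ell(P)$.

Let $h=\dim R/P$. Apply $(*)$ to $M/Q^nM\to M'/Q^nM'$, multiply by $h!/n^h$, and let $n\to\infty$. The associativity formula for Hilbert--Samuel multiplicities gives
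\[
\ell(P)\mult(Q\brq;R/P)\ \ge\ \ell(Q)\mult(Q;R/P).
\]
As $Q\brq$ is a reduction of $Q^q$, this says $q^h\ell(P)\ge\ell(Q)$. Finally, $\height Q\ge\height P+h$.
\end{proof}

\section{Prime ideals with a regular quotient}\label{regular}

In this section $P$ is a prime ideal of $R$ such that $A=R/P$ is regular. To \emph{shrink} is to invert one element of $R\setminus P$, in $R$ and in all modules at hand.

A \emph{parameter sequence} at $Q\in V(P)$ is a sequence $\my$ in $R_Q$ whose image is a system of parameters of $A_Q$. Given $Q$ and $\my$, we write $\ol M=M_Q/(\my)M_Q$. Call $M$ \emph{good} if it is finitely generated, it is killed by a power of $P$, and every parameter sequence at every $Q\in V(P)$ is regular on $M_Q$ (we allow $M_Q=0$). Good modules stay good when we shrink.

\begin{Lma}\label{good}
\begin{enumerate}
\item $A$ is good, and so is any extension of good modules. A finitely generated module killed by a power of $P$ becomes good after shrinking.
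\item If $M$ is good and $N\subseteq M$, then $M/N$ is good if and only if $\ol N\to\ol M$ is injective for all $Q$ and $\my$.
\item If $M$ is good, then $M$ embeds in $M_P$, and $\lambda(\ol M)=\lambda(M_P)\,\lambda(\ol A)$.
\end{enumerate}
\end{Lma}

\begin{proof}
The first sentence of (1) is clear. For the second, shrink so that the factors other than $A$ in a prime filtration vanish. For (2), the kernel of $\ol N\to\ol M$ is the Koszul homology $H_1(\my;(M/N)_Q)$, which vanishes exactly when $\my$ is regular on $(M/N)_Q$. For (3), no prime $Q\supsetneq P$ is associated to $M$, and $\lambda(\ol M)=\mult(\my;M_Q)=\lambda(M_P)\mult(\my;A_Q)$.
\end{proof}

Let $x_1,\dots,x_d$ generate $P$. Order the monomials in variables $X_1,\dots,X_d$ first by degree and then lexicographically, and evaluate them in $R$ by $X_k\mapsto x_k$. Let $I(\mu)$ be the ideal of $R$ generated by the monomials greater than $\mu$. Then $P\mu\subseteq I(\mu)$, and $\nu I(\mu)\subseteq I(\nu\mu)$ for every monomial $\nu$.

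Call $\mu$ \emph{standard} if $\mu\notin I(\mu)R_P$. For any one nonstandard $\mu$ we can shrink so that $\mu\in I(\mu)$, and this relation passes to the multiples of $\mu$. By Dickson's lemma, we can shrink so that it holds for all nonstandard $\mu$, and we do so.

List the standard monomials as $1=\mu_0<\mu_1<\cdots$ and put $I_i=I(\mu_i)$. (If the list is finite, ``large $i$'' will mean the last index.) The ideal $I(\mu)$ changes only at standard monomials, so every positive power of $P$ is one of the $I_i$, and
\[
I_0=P,\qquad I_{i-1}=I_i+R\mu_i,\qquad I_{i-1}/I_i\cong A.
\]
The isomorphism holds because $I_{i-1}/I_i$ is a cyclic $A$-module that is nonzero at $P$. In particular, $R/I_i$ and $P/I_i$ are good.

\begin{Lma}\label{hull}
There are $R$-modules $0=W_{-1}\subset W_0\subset W_1\subset\cdots$ and elements $w_i\in W_i$ such that
\[
w_i \text{ generates } W_i/W_{i-1}\cong A,\qquad I_iW_i=0,\qquad \mu_iw_i=w_0. \tag{$\dagger$}
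\]
They have the following properties.
\begin{enumerate}
\item $W_j=(0:_{W_i}I_j)$ for $0\le j\le i$.
\item For all $Q$ and $\my$, the module $\ol{W_i}$ is the injective hull of the residue field of the Artinian ring $\ol{R/I_i}$, and it contains $\ol{W_0}\cong\ol A$.
\end{enumerate}
\end{Lma}

\begin{proof}
First we show that $(\dagger)$, for the indices up to $i$, implies (1) and (2) for $W_i$. For $k\le i$, multiplication by $\mu_k$ kills $W_{k-1}$ and induces an isomorphism $W_k/W_{k-1}\to W_0$. Since $\mu_k\in I_j$ for $k>j$, this gives (1).

By Lemma~\ref{good}, the $W_k$ are good and $\ol{W_0}\subset\dots\subset\ol{W_i}$. The same isomorphisms show that each nonzero element of $\ol{W_i}$ has a nonzero multiple in $\ol{W_0}\cong\ol A$. As $\ol A$ is Gorenstein, $\ol{W_i}$ has a simple socle, so it embeds in the injective hull named in (2). Both modules have length $(i+1)\lambda(\ol A)=\lambda(\ol{R/I_i})$, which proves (2).

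Now take $W_0=A$ and $w_0=1$, and suppose that $W=W_{i-1}$ has been constructed. Put $B=R/I_{i-1}$ and $N=P/I_{i-1}$. We claim that $\Ext^1_B(N,W)=0$. Localize at any $Q\in V(P)$. For an element $t$ regular on $B$, $N$ and $W$, the module $\Ext^1_B(N,W)\otimes B/tB$ embeds in $\Ext^1_{B/tB}(N/tN,W/tW)$. Applying this along a parameter sequence, Nakayama's lemma reduces the claim to $\Ext^1_{\ol B}(\ol N,\ol W)=0$, which holds by (2).

Since $PI_{i-1}\subseteq I_i$, we have an exact sequence of $B$-modules
\[
0\longrightarrow I_{i-1}/I_i\longrightarrow P/I_i\longrightarrow N\longrightarrow0 .
\]
By the claim, the map $I_{i-1}/I_i\to W$ sending $\mu_i$ to $w_0$ extends to $P/I_i$. Let $W_i$ be the pushout of this map $P/I_i\to W$ and the inclusion $P/I_i\subset R/I_i$, and let $w_i$ be the image of $1\in R/I_i$. Then $(\dagger)$ holds.
\end{proof}

Each module $F(W_i/W_0)$ becomes good after shrinking. The heart of the proof is that finitely many conditions suffice for all $i$ at once.

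\begin{Prop}\label{uniform}
After shrinking, $F(W_i/W_0)$ is good for every $i\ge 0$.
\end{Prop}

\begin{proof}
Put $M_i=W_i/W_0$ and $T=\Tor^R_1(R^{(e)},A)$. For $i\ge1$, the sequence $0\to M_{i-1}\to M_i\to A\to0$, with $w_i\mapsto 1$, gives an exact sequence
\[
T\stackrel{\partial_i}{\longrightarrow}F(M_{i-1})\longrightarrow F(M_i)\longrightarrow F(A)\longrightarrow0. \tag{$\ddagger$}
\]
Let $C_i$ be the image of $\partial_i$.

Suppose that $\mu_i=\nu\mu_j$ with $j\ge1$. Since $\nu I_j\subseteq I_i$ and $\nu I_{j-1}\subseteq I_{i-1}$, Lemma~\ref{hull}(1) gives $\nu W_i\subseteq W_j$ and $\nu W_{i-1}\subseteq W_{j-1}$. It also gives $\nu w_i-w_j\in W_{j-1}$, because this element is killed by $I_j$ and by $\mu_j$. So multiplication by $\nu$ maps the $i^{th}$ short exact sequence to the $j^{th}$, and induces the identity on $A$. By naturality of $\partial$, the resulting map $F(M_{i-1})\to F(M_{j-1})$ carries $C_i$ \emph{onto} $C_j$.

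The $R^{(e)}$-module $T$ is finitely generated and killed by $P\brq$. Hence the numbers $c_i=\lambda((C_i)_P)\le\lambda(T_P)$ take finitely many values. Apply Dickson's lemma to $\{\mu_i:c_i=c\}$ for each value $c$. We obtain a finite set $J$ of positive indices such that every $i\ge1$ has some $j\in J$ with $\mu_j\mid\mu_i$ and $c_j=c_i$. Shrink so that $F(A)$ and the modules $F(M_{j-1})/C_j$, for $j\in J$, are good.

We now use induction on $i$, starting from $F(M_0)=0$. Given $i\ge 1$, choose $j\in J$ as above. Then $j\le i$, so $F(M_{i-1})$ and $F(M_{j-1})$ are good. The surjection $C_i\to C_j$ is bijective at $P$, because $c_i=c_j$. As $C_i$ embeds in $(C_i)_P$ by Lemma~\ref{good}(3), it is an isomorphism. The composite
\[
\ol{C_i}\longrightarrow\ol{F(M_{i-1})}\longrightarrow\ol{F(M_{j-1})}
\]
is therefore injective, by Lemma~\ref{good}(2) for $C_j\subseteq F(M_{j-1})$. So the first arrow is injective, and $F(M_{i-1})/C_i$ is good by Lemma~\ref{good}(2) again. By $(\ddagger)$, $F(M_i)$ is an extension of good modules.
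\end{proof}

\section{Excellent rings}

\begin{Thm}\label{constant}
Let $P$ be a prime ideal of $R$ such that $(R/P)_g$ is regular for some $g\notin P$. Then $s_e$ is constant on an open neighborhood of $P$ in $V(P)$.
\end{Thm}

\begin{proof}
Shrink so that $A=R/P$ is regular and the conclusions of Section~\ref{regular} hold. The annihilators of $w_0^q\in F(W_i)$ contain $P\brq$ and increase with $i$, so for large $i$ they equal a fixed ideal $K$. Shrink so that $R/K$ is good, and put $m=\lambda((R/K)_P)$. For large $i$, Proposition~\ref{uniform} shows that
\[
0\longrightarrow R/K\stackrel{w_0^q}{\longrightarrow}F(W_i)\longrightarrow F(W_i/W_0)\longrightarrow0 \tag{\S}
\]
is an exact sequence of good modules.

Take any $Q\in V(P)$ and replace $R$ by $R_Q$. Let $\my=y_1,\dots,y_h$ lift a regular system of parameters of $A$. Put $z=y_1\cdots y_h$ and $\my^n=y_1^n,\dots,y_h^n$. Since the powers of $P$ occur among the $I_i$, the injective hull $E$ of the residue field is the directed union of its submodules
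\[
E_{i,n}=\bigl(0:_E I_i+(\my^n)\bigr)\cong W_i/(\my^n)W_i.
\]
The isomorphism comes from Lemma~\ref{hull}(2). Up to a unit, it sends the socle generator $u$ to $z^{n-1}w_0$.

For large $i$, Lemma~\ref{good}(2) and (\S) show that the map
\[
R/\bigl(K+(\my^{nq})\bigr)\stackrel{w_0^q}{\longrightarrow}F(W_i)/(\my^{nq})F(W_i)\cong F(E_{i,n})
\]
is injective. Hence the annihilator of $u^q$ in $F(E_{i,n})$ is
\[
\bigl(K+(\my^{nq})\bigr):z^{(n-1)q}=K+(\my^q),
\]
where the equality holds because $\my$ is regular on $R/K$. This ideal depends on neither $i$ nor $n$, so it is also the annihilator of $u^q$ in $F(E)$. By Lemma~\ref{good}(3),
\[
\ell(Q)=\lambda\bigl(R/(K+(\my^q))\bigr)=m\,q^h .
\]

It remains to compare heights. Each $R/P^n$ is good, so Lemma~\ref{good}(3) gives $\lambda(R/(P^n+(\my)))=\lambda(R_P/P^nR_P)$. Thus the local rings $R/(\my)$ and $R_P$ have the same Hilbert--Samuel function, and hence the same dimension. It follows that $\height Q\le\height P+h$, and the opposite inequality always holds. Therefore $s_e(Q)=m/q^{\height P}$, which does not depend on $Q$.
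\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the argument behind Nagata's criterion. Let $Z$ be the complement of either set, and let $V(P)$ be an irreducible component of the closure of $Z$. Then $Z\cap V(P)$ is dense in $V(P)$, so $P\in Z$ by Theorem~\ref{constant}. Proposition~\ref{localize} now gives $V(P)\subseteq Z$. Hence $Z$ is closed.
\end{proof}

\begin{Rem}
The last remark of \cite{EY} considers the splitting numbers of a finitely generated module $L$, in which $\ell(Q)$ is replaced by the length of the image of $L_Q\otimes u^q$ in $L\otimes_R F(E)$. Theorem~\ref{main} holds for these as well, with the same proof. One replaces $F$ by $L\otimes_RF(-)$ and $T$ by $\Tor_1^R(L^{(e)},A)$, where $L^{(e)}$ is $L$ with $R$ acting through $r\mapsto r^q$. The ideal $K$ becomes the stable kernel of the maps $L\to L\otimes_RF(W_i)$ given by $a\mapsto a\otimes w_0^q$, and $R/K$ becomes $L/K$.
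\end{Rem}

\end{document}
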